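\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\renewcommand\>{\rangle}
\newcommand\<{\langle}
\newcommand\NN{\mathbb{N}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\kk{\Bbbk}
\newcommand\mm{\mathfrak{m}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator\Tor{Tor}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\Ap{Ap}
\DeclareMathOperator\gr{gr}

\begin{document}

\title{Infinite free resolutions of shifted numerical monoids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The minimal presentations and Betti numbers of the shifted monoids $M_n = \<n, n+r_1, \ldots, n+r_k\>$ are known to be eventually periodic in $n$. We prove that the Koszul complex of the monoid algebra $\kk[M_n]$ is itself eventually periodic, up to quasi-isomorphism of differential graded algebras, and we construct the infinite minimal free resolution of $\kk$ over $\kk[M_n]$. It follows that the Poincar\'e series, the Bass numbers, the Koszul homology algebra and the Golod property are eventually periodic. The same holds when the generators are increasing linear functions of $n$. We also give a formula for the tame degree of $M_n$, which solves a problem of Conaway, Gotti, Horton, O'Neill, Pelayo, Williams and Wissman.
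\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A numerical monoid $M$, that is, an additive submonoid of the non-negative integers, comes with two free resolutions. The first resolves the monoid algebra $\kk[M]$ over a polynomial ring. It is finite, and its first step is a minimal presentation of $M$. The second resolves the field $\kk$ over $\kk[M]$. It is infinite unless $M$ is cyclic, and the generating function of its ranks, the Poincar\'e series, need not be rational \cite{frobergroos}. The ranks in both resolutions are determined by the Koszul complex of $\kk[M]$, but those of the second depend on its multiplication as well as its homology \cite{avramov}.

The finite resolution is well understood for the shifted monoids
$$M_n = \<n, n+r_1, \ldots, n+r_k\>$$
when $n$ is large. Vu \cite{vu} proved the conjecture of Herzog and Srinivasan that its ranks are eventually periodic in $n$. Conaway et al.\ \cite{shifted} explained the periodicity of the first step by a bijection between minimal presentations that is valid for $n > r_k^2$. They deduced the behavior of several factorization invariants, and left open that of the tame degree.

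The main result of this paper, Theorem~\ref{t:main}, identifies the Koszul complex of $\kk[M_n]$ together with its multiplication. Let $A$ be the coordinate ring of the projective monomial curve with exponents $0, r_1, \ldots, r_k$. For $n > r_k(r_k - k + 1)$, the Koszul complex of $\kk[M_n]$ is quasi-isomorphic to the trivial extension of the Koszul complex of $A$ by that of a monomial ideal $B_n \subset A$, whose isomorphism class is periodic in $n$. The theorem also provides a minimal free resolution of $\kk$ over $\kk[M_n]$, and with it the formula
$$P^{\kk[M_n]}_\kk(t) = \frac{P^A_\kk(t)}{1 - t^2 P^A_{B_n}(t)}$$
for the Poincar\'e series. Thus a single bound on $n$ gives periodicity in all homological degrees at once. The proof applies, for large $n$, to the families with linear generators studied by Kerstetter and O'Neill \cite{kerstetter}, and we work in that generality.

Section~\ref{sec:applications} contains the consequences. The Koszul homology algebra, Bass numbers and Golod property are periodic, $\kk[M_n]$ and its tangent cone have the same Poincar\'e series, and only finitely many Poincar\'e series occur among numerical monoids of a given width. Remark~\ref{r:compare} separates these statements from what was known. Finally, Theorem~\ref{t:tame} computes the tame degree of $M_n$, solving \cite[Problem~5.14]{shifted}.

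\section{Background}\label{sec:background}

This section collects definitions and the published results used below. Throughout, $\NN$ is the set of non-negative integers and $\kk$ is a field. A \emph{graded algebra} is a finitely generated commutative $\NN$-graded $\kk$-algebra equal to $\kk$ in degree $0$, and $\mm$ denotes its homogeneous maximal ideal.

\begin{defn}\label{d:monoid}
Let $M = \<m_0, \ldots, m_k\>$ be a minimally generated numerical monoid. A \emph{factorization} of $m \in M$ is a tuple $z \in \NN^{k+1}$ with $\sum_i z_im_i = m$, and its \emph{length} is $|z| = \sum_i z_i$. The \emph{width} of $M$ is $\max_i m_i - \min_i m_i$.
\end{defn}

\begin{defn}\label{d:dg}
A \emph{DG algebra} is a complex $X = \bigoplus_{i \ge 0} X_i$ with an associative, unital, graded-commutative product in which elements of odd degree square to zero and $\partial(uv) = \partial(u)v + (-1)^{|u|}u\,\partial(v)$. Two DG algebras are \emph{quasi-isomorphic} if they are joined by a chain of DG algebra maps that induce isomorphisms on homology. For a DG $X$-module $N$, the \emph{trivial extension} $X \ltimes \eps N$ consists of the sums $u + \eps y$ with $u \in X$ and $y \in N$, where $\eps$ is a symbol of degree $1$ and
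$$\partial(\eps y) = -\eps\,\partial y, \qquad u \cdot \eps y = (-1)^{|u|}\eps\, uy, \qquad \eps y \cdot \eps y' = 0.$$
\end{defn}

\begin{defn}\label{d:koszul}
Let $R$ be a graded algebra with minimal generators $x_0, \ldots, x_k$, and let $N$ be a finitely generated graded $R$-module. The \emph{Koszul complex} $K(R)$ is the exterior algebra over $R$ on $e_0, \ldots, e_k$, with $\partial e_i = x_i$. Put $K(N) = N \otimes_R K(R)$ and write $H(N)$ for its homology. The numbers $\beta_i(N) = \dim H_i(N)$ are the \emph{Betti numbers} of $N$ over the polynomial ring, and we set
$$\beta_N(t) = \sum_i \beta_i(N)\, t^i \qquad \text{and} \qquad P^R_N(t) = \sum_i \dim \Tor_i^R(N, \kk)\, t^i.$$
The \emph{Poincar\'e series} of $R$ is $P^R_\kk(t)$, and its \emph{Bass numbers} are $\dim \Ext^i_R(\kk, R)$.
\end{defn}

\begin{thm}[{\cite[Theorem~6.3.5 and Proposition~3.3.2]{avramov}}]\label{t:tate}
Let $R$ and $N$ be as in Definition~\ref{d:koszul}.
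\begin{enumerate}[(a)]
\item\label{t:tate_a}
There is a free resolution $X$ of $\kk$ over $R$ with $\partial X \subset \mm X$ which is a DG $R$-algebra containing $K(R)$ as a DG subalgebra.
\item\label{t:tate_b}
Coefficient by coefficient, $P^R_N(t) \le \beta_N(t)/(1 + t - t\beta_R(t))$.
\end{enumerate}
\end{thm}

Part~\eqref{t:tate_a} is due to Tate, Gulliksen and Schoeller, and part~\eqref{t:tate_b} goes back to Serre. The module $N$ is called \emph{Golod} if equality holds in~\eqref{t:tate_b}, and the ring $R$ is called \emph{Golod} if $\kk$ is a Golod module.

\subsection*{Notation}
Fix vectors $v_i = (p_i, r_i) \in \ZZ^2$ for $0 \le i \le k$, with each $p_i \ge 1$, that minimally generate a monoid $T$. Order them so that $r_i/p_i$ is non-decreasing, and assume $\rho = p_0r_k - p_kr_0$ is nonzero, hence positive. (If $\rho = 0$, the monoids below are all isomorphic.) Let $G$ be the group generated by $T$, and put
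$$T_0 = T + \ZZ v_0, \qquad T_k = T + \ZZ v_k, \qquad A = \kk[T] \subset \kk[G].$$
We write $x^s$ for the monomial of $s \in G$, and $x_i = x^{v_i}$. For each $n$ such that all $p_in + r_i$ are positive, let
$$M_n = \<p_0n + r_0, \ldots, p_kn + r_k\> \qquad \text{and} \qquad R_n = \kk[M_n].$$
The homomorphism $\pi_n : G \to \ZZ$ sending $(p,r)$ to $pn + r$ maps $T$ onto $M_n$. Its kernel is generated by $\lambda_n = c_n(1,-n)$, where $c_n$ is the least positive integer for which this vector lies in $G$.

The \emph{shifted case} is the one in which every $p_i = 1$ and $0 = r_0 < r_1 < \cdots < r_k$. Here $\rho = r_k$, and we use the further notation
$$d = \gcd(r_1, \ldots, r_k), \qquad w = r_k/d, \qquad a_i = r_i/d, \qquad b_i = w - a_i,$$
$$S = \<a_1, \ldots, a_k\>, \qquad S' = \<b_0, \ldots, b_{k-1}\>.$$
As in \cite{shifted}, we assume $\gcd(n,d) = 1$ in this case. Then $G = \ZZ \times d\ZZ$ and $c_n = d$. Let $a, b : G \to \ZZ$ be the homomorphisms with $a(v_i) = a_i$ and $b(v_i) = b_i$. The first coordinate of $s \in G$ is $(a(s) + b(s))/w$, and
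$$T_0 = a^{-1}(S), \qquad T_k = b^{-1}(S'), \qquad a(\lambda_n) = -n, \qquad b(\lambda_n) = n + r_k.$$
The explicit bounds in the shifted case come from the following three facts.

\begin{thm}\label{t:sumset}
In the shifted case, the following hold.
\begin{enumerate}[(a)]
\item\label{t:sumset_a}
\textup{(Schur, see \cite{brauer})} Every integer $m \ge (w-k)(w-1)$ lies in $S \cap S'$.
\item\label{t:sumset_b}
\textup{(Granville and Walker \cite{granvillewalker})} Every element of $T_0 \cap T_k$ with first coordinate at least $w - k + 1$ lies in $T$.
\item\label{t:sumset_c}
\textup{(Diaconis, Graham and Sturmfels, see \cite[Chapter~6]{sturmfels})} Every pair $(z,z')$ of elements of $\NN^{k+1}$ with $\sum_i z_iv_i = \sum_i z_i'v_i$ is a sum of such pairs $(y,y')$ with $|y| \le w$.
\end{enumerate}
\end{thm}

In part~\eqref{t:sumset_a}, Schur's bound for $S$ is $(a_1 - 1)(w-1)$, and $a_1 \le w - k + 1$.\section{Sufficiently large shifts}\label{sec:deep}

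We first isolate the property of $n$ on which the rest of the paper depends (Definition~\ref{d:deep}) and determine when it holds (Proposition~\ref{p:deep}). Theorem~\ref{t:exact} then presents $R_n$ as a quotient of the fixed ring $A$.

\begin{defn}\label{d:deep}
Let $E_n = \{s \in T_k : s + \lambda_n \in T_0\}$, and let $B_n \subset \kk[G]$ be the span of the monomials $x^s$ with $s \in E_n$. We say $n$ is \emph{deep} if
\begin{enumerate}[(a)]
\item\label{d:deep_a}
$\lambda_n \in T_k$ and $-\lambda_n \in T_0$, and
\item\label{d:deep_b}
for each $s \in E_n$, both $s - v_k$ and $s + \lambda_n - v_0$ are nonzero elements of $T$.
\end{enumerate}
\end{defn}

Since $E_n + T \subset E_n$, the space $B_n$ is an $A$-module, and it is an ideal of $A$ when $n$ is deep.

\begin{prop}\label{p:deep}
Every sufficiently large $n$ is deep. In the shifted case, every $n > w(w - k + 1)$ is deep.
\end{prop}

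\begin{proof}
We start with the shifted case. Since $n - w > w(w-k)$, Theorem~\ref{t:sumset}\eqref{t:sumset_a} shows that $S \cap S'$ contains every integer that is at least $n - w$. This gives condition~\eqref{d:deep_a}. Together with Theorem~\ref{t:sumset}\eqref{t:sumset_b}, it also shows that $u \in G$ is a nonzero element of $T$ whenever
\begin{equation}\label{eq:large}
a(u) \ge n - w \text{ and } b(u) \in S', \qquad \text{or} \qquad b(u) \ge n - w \text{ and } a(u) \in S.
\end{equation}
If $s \in E_n$, then $a(s) - n \in S$ and $b(s) \in S'$. So $s - v_k$ satisfies the first alternative in~\eqref{eq:large} and $s + \lambda_n - v_0$ satisfies the second, which proves condition~\eqref{d:deep_b}.

In general, consider the functionals $\sigma_0(p,r) = p_0r - r_0p$ and $\sigma_k(p,r) = r_kp - p_kr$. They are non-negative on $T$ and vanish on $v_0$ and $v_k$, respectively. The saturation of $T$ is $\overline T = \{s \in G : \sigma_0(s), \sigma_k(s) \ge 0\}$. It is a finite union of translates of $T$, so $g + \overline T \subset T$ for some $g \in T$. Consequently $T_j$ contains every $s \in G$ with $\sigma_j(s) \ge \sigma_j(g)$, for $j \in \{0,k\}$.

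We claim $(T_0 \cap T_k) \setminus T$ is finite. Each of its elements $s$ lies in $\overline T$ and satisfies $\sigma_j(s) < \sigma_j(g)$ for some $j \in \{0,k\}$. This confines $s$ to finitely many cosets of $\ZZ v_j$. The coset of $s$ meets $T$ because $s \in T_j$, so it has only finitely many elements in $\overline T \setminus T$. The claim follows.

Now $-\sigma_0(\lambda_n) = c_n(p_0n + r_0)$ and $\sigma_k(\lambda_n) = c_n(p_kn + r_k)$ tend to infinity, so condition~\eqref{d:deep_a} holds for large $n$. For $s \in E_n$ we have
$$s - v_k \in T_k \qquad \text{and} \qquad \sigma_0(s - v_k) \ge -\sigma_0(\lambda_n) - \rho.$$
Thus, for large $n$ and uniformly in $s$, the element $s - v_k$ lies in $T_0 \cap T_k$ and avoids any given finite set. By the claim, it is a nonzero element of $T$. The same argument with $\sigma_k$ applies to $s + \lambda_n - v_0$.
\end{proof}

\begin{thm}\label{t:exact}
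We have $c_{n + \rho} = c_n$ and $B_{n + \rho} = x_k^{c_np_0}B_n$, so that $B_{n+\rho} \cong B_n$ as $A$-modules. If $n$ is deep, then
$$R_n = A/(1 - x^{\lambda_n})B_n,$$
and $M_n$ is minimally generated as written.
\end{thm}

\begin{proof}
The vector $(0,-\rho) = p_kv_0 - p_0v_k$ lies in $G$. Hence $c_{n+\rho} = c_n$ and
\begin{equation}\label{eq:lambda}
\lambda_{n + \rho} = \lambda_n + c_np_kv_0 - c_np_0v_k.
\end{equation}
Since $T_0$ is stable under $\pm v_0$ and $T_k$ is stable under $\pm v_k$, it follows that $E_{n + \rho} = E_n + c_np_0v_k$.

Suppose $n$ is deep, and write $\lambda = \lambda_n$. By Definition~\ref{d:deep}\eqref{d:deep_b}, both $B_n$ and $x^\lambda B_n$ lie in $\mm^2 \subset A$, so $(1 - x^\lambda)B_n$ is contained in the kernel of $A \to R_n$. That kernel is spanned by the binomials $x^s - x^{s + j\lambda}$ with $j \ge 1$ and $s, s + j\lambda \in T$. For such a binomial and $0 \le i < j$, Definition~\ref{d:deep}\eqref{d:deep_a} gives
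$$s + i\lambda \in T_k \qquad \text{and} \qquad s + (i+1)\lambda = (s + j\lambda) - (j - i - 1)\lambda \in T_0.$$
Thus $s + i\lambda \in E_n$, and
$$x^s - x^{s + j\lambda} = (1 - x^\lambda)\sum_{i=0}^{j-1} x^{s + i\lambda} \in (1 - x^\lambda)B_n.$$
Finally, the kernel lies in $\mm^2$, so $x_0, \ldots, x_k$ minimally generate $R_n$.
\end{proof}

\begin{example}\label{e:mcnugget}
Let $(r_1,r_2,r_3) = (6,9,20)$, so that every $n > 360$ is deep. The minimal presentation of $M_{450}$ in \cite[Example~4.3]{shifted} has three relations between factorizations of equal length, and these already hold in $T$. The shorter sides of the other three relations generate
$$B_{450} = (x_3^{24},\; x_2^4x_3^{21},\; x_1^2x_2^2x_3^{21}).$$
Passing to $n = 470$ multiplies this ideal by $x_3$.
\end{example}

\section{Infinite free resolutions}\label{sec:resolutions}

When $n$ is deep, every element of $B_n$ is divisible by $x_k$ and every element of $x^{\lambda_n}B_n$ is divisible by $x_0$. We record these divisibilities in the single element
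\begin{equation}\label{eq:eta}
\eta_n = x^{-v_k}e_k - x^{\lambda_n - v_0}e_0 \;\in\; \kk[G] \otimes_A K_1(A),
\end{equation}
which satisfies $\partial \eta_n = 1 - x^{\lambda_n}$ and $\eta_nB_n \subset \mm K_1(A)$. Propositions~\ref{p:quasiiso} and~\ref{p:resolution} use only these two properties. We state them for a general $\eta$ because they will be applied again to tangent cones.

\begin{prop}\label{p:quasiiso}
Let $B$ be a monomial ideal of $A$, and let $\eta \in \kk[G] \otimes_A K_1(A)$ satisfy $\eta B \subset \mm K_1(A)$ and $f = \partial\eta \ne 0$. Put $R = A/fB$. Let $X$ be a DG $A$-algebra that is free as an $A$-module and contains $K(A)$ as a DG subalgebra. Then
$$\Psi : X \ltimes \eps BX \longrightarrow R \otimes_A X = X/fBX, \qquad u + \eps y \longmapsto u + \eta y,$$
is a map of DG algebras that induces an isomorphism on homology.
\end{prop}

\begin{proof}
As $X$ is free, it embeds in $\kk[G] \otimes_A X$, where we carry out all computations. The hypothesis on $\eta$ gives $\eta BX \subset \mm X$ and $fB = \partial(\eta B) \subset \mm^2$, so $\Psi$ is defined. It preserves products because $\eta$ has degree $1$ and $\eta^2 = 0$. It commutes with the differentials because
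$$\partial(\eta y) = fy - \eta\,\partial y \equiv -\eta\,\partial y \pmod{fBX}$$
for $y \in BX$. It is clearly surjective, so it remains to show that its kernel is acyclic.

Write $\zeta = \eta - \eps$. The kernel consists of the elements $\xi = \zeta y + fy'$ with $y, y' \in BX$, and
$$\partial\xi = f(y + \partial y') - \zeta\,\partial y.$$
Suppose $\partial\xi = 0$. The coefficient of $\eps$ gives $\partial y = 0$. Since $f$ is a nonzero element of the domain $\kk[G]$, it follows that $y = -\partial y'$. Therefore $\xi = fy' - \zeta\,\partial y' = \partial(\zeta y')$, and $\zeta y'$ lies in the kernel.
\end{proof}

We now take for $X$ a resolution of $\kk$ over $A$ as in Theorem~\ref{t:tate}\eqref{t:tate_a}. Choose cycles $y_\alpha \in BX = B \otimes_A X$ whose classes form a basis of $\Tor^A(B,\kk)$, and let $z_\alpha$ be the image of $\eta y_\alpha$ in $U = R \otimes_A X$. Let $V$ be the graded $\kk$-vector space with a basis element $\xi_\alpha$ of degree $|y_\alpha| + 2$ for each $\alpha$.

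\begin{prop}\label{p:resolution}
The free $R$-module $F = \bigoplus_{j \ge 0} U \otimes_\kk V^{\otimes j}$, with the differential that extends that of $U$ by
$$\partial(u \otimes \xi_{\alpha_1} \otimes \cdots \otimes \xi_{\alpha_j}) = \partial u \otimes \xi_{\alpha_1} \otimes \cdots \otimes \xi_{\alpha_j} + (-1)^{|u|}\, uz_{\alpha_1} \otimes \xi_{\alpha_2} \otimes \cdots \otimes \xi_{\alpha_j},$$
is a resolution of $\kk$ over $R$ with $\partial F \subset \mm F$.
\end{prop}

\begin{proof}
By Proposition~\ref{p:quasiiso}, $H_0(U) = \kk$, and the $z_\alpha$ are cycles whose classes form a basis of $H_{\ge 1}(U)$. They lie in $\mm U$, so $\partial F \subset \mm F$. Moreover $z_\alpha z_{\alpha'} = 0$ for all $\alpha$ and $\alpha'$, because $\eta^2 = 0$. Hence $\partial^2 = 0$ on $F$.

Splitting off the last tensor factor gives an exact sequence of complexes
$$0 \longrightarrow U \longrightarrow F \longrightarrow F \otimes_\kk V \longrightarrow 0.$$
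Since $V$ begins in degree $2$, we have $H_0(F) = \kk$. Fix $m \ge 1$ and assume $H_i(F) = 0$ for $0 < i < m$. Then $H_i(F \otimes_\kk V) = V_i$ for $i \le m + 1$, and we obtain an exact sequence
$$V_{m+1} \longrightarrow H_m(U) \longrightarrow H_m(F) \longrightarrow V_m \longrightarrow H_{m-1}(U).$$
The outer maps send $\xi_\alpha$ to the class of $z_\alpha$, so the first is surjective and the last is injective. Thus $H_m(F) = 0$.
\end{proof}

Applying the two propositions to $\eta_n$ yields the main result.

\begin{thm}\label{t:main}
Suppose $n$ is deep. This holds for all large $n$, and in the shifted case it holds for $n > w(w-k+1)$.
\begin{enumerate}[(a)]
\item\label{t:main_a}
The DG algebra $K(R_n)$ is quasi-isomorphic to $K(A) \ltimes \eps K(B_n)$. In particular, $H(R_n) \cong H(A) \ltimes \eps H(B_n)$ as graded algebras, and
$$\beta_i(R_n) = \beta_i(A) + \beta_{i-1}(B_n).$$
\item\label{t:main_b}
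For $B = B_n$ and $\eta = \eta_n$, the complex $F$ of Proposition~\ref{p:resolution} is the minimal free resolution of $\kk$ over $R_n$, and
$$P^{R_n}_\kk(t) = \frac{P^A_\kk(t)}{1 - t^2P^A_{B_n}(t)}.$$
\item\label{t:main_c}
If $n'$ is also deep and $n' \equiv n \pmod \rho$, then the DG algebras $K(R_n)$ and $K(R_{n'})$ are quasi-isomorphic.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition~\ref{p:deep} gives the bounds on $n$. By Theorem~\ref{t:exact} and~\eqref{eq:eta}, the hypotheses of Proposition~\ref{p:quasiiso} hold with $B = B_n$, $\eta = \eta_n$ and $R = R_n$, and $R_n \otimes_A K(A) = K(R_n)$. Taking $X = K(A)$ proves~\eqref{t:main_a}. For~\eqref{t:main_b}, apply Proposition~\ref{p:resolution} and note that the ranks of $U$ and of $V$ have generating functions $P^A_\kk(t)$ and $t^2P^A_{B_n}(t)$, respectively. Part~\eqref{t:main_c} follows from~\eqref{t:main_a}, since $B_n \cong B_{n'}$ by Theorem~\ref{t:exact}.
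\end{proof}

\begin{remark}\label{r:phi}
The resolutions for $n$ and $n + \rho$ can be written on the same basis. Indeed, by Theorem~\ref{t:exact} we may replace each $y_\alpha$ by $x_k^{c_np_0}y_\alpha$. By~\eqref{eq:lambda}, this multiplies the first term of $z_\alpha$ coming from~\eqref{eq:eta} by $x_k^{c_np_0}$ and the second by $x_0^{c_np_k}$, and nothing else changes. In the shifted case the multipliers are $x_k^d$ and $x_0^d$. This is the rule by which the map $\Phi_n$ of \cite[Proposition~4.4]{shifted} transports minimal relations, now acting in every homological degree.
\end{remark}

\begin{example}\label{e:arithmetic}
Let $r_i = id$ for each $i$, so that $w = k$ and every $n > k$ is deep. Then $A$ is the $k$-th Veronese subring of a polynomial ring in two variables, and $P^A_\kk(t) = (1+t)^2/(1 - (k-1)t)$. For $0 \le j < k$, let $C_j$ be the $A$-module spanned by the forms of degree congruent to $j$ modulo $k$. We have $B_n \cong C_j$ for $j \equiv -n \pmod k$. The exact sequences $0 \to C_{k-1}^j \to A^{j+1} \to C_j \to 0$ give $P^A_{C_j}(t) = j + 1 + jkt/(1 - (k-1)t)$, and hence
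$$P^{R_n}_\kk(t) = \frac{(1+t)^2}{1 - (k-1)t - (j+1)t^2 + (k-1-j)t^3}.$$
\end{example}

\begin{example}\label{e:sharp}
The bound $n > w(w-k+1)$ cannot in general be lowered by a full period. Let $(r_1,r_2) = (w-1,w)$ with $w \ge 3$, so the bound reads $n > w(w-1)$, and take $n = (w-1)^2$. The first two generators of $M_n$ generate $(w-1)\<w-1,w\>$, and the third generator $(w-1)^2 + w$ lies in $\<w-1,w\>$. Thus $M_n$ is a gluing and $\beta_1(R_n) = 2$.

On the other hand, $n' = n + w$ is deep. The set $E_{n'}$ contains an element with $b = 0$ and an element with $a = n'$. No element has both properties, since $w \nmid n'$. Hence $B_{n'}$ is not principal, and $\beta_1(R_{n'}) = 1 + \beta_0(B_{n'}) \ge 3$.
\end{example}

\section{Applications to homological and factorization invariants}\label{sec:applications}

We begin with the invariants of $R_n$ that Theorem~\ref{t:main} controls, and compare the results with earlier work in Remark~\ref{r:compare}. We then return to factorizations and compute the tame degree.

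\begin{cor}\label{c:periodic}
For deep $n$, the Koszul homology algebra, the Poincar\'e series and the Bass numbers of $R_n$ depend only on $n$ modulo $\rho$.
\end{cor}

\begin{proof}
The first two assertions follow from Theorems~\ref{t:exact} and~\ref{t:main}. For the third, write $K = K(R_n)$. Up to a shift by $k+1$, the DG $K$-module $\Hom_{R_n}(K,R_n)$ is isomorphic to $K$. Adjunction therefore gives
$$\Ext^i_{R_n}(\kk,R_n) \cong \Ext^{i-k-1}_K(\kk,K).$$
The right side is invariant under quasi-isomorphisms of DG algebras, so Theorem~\ref{t:main}\eqref{t:main_c} applies.
\end{proof}

\begin{cor}\label{c:golod}
For deep $n$, the ring $R_n$ is Golod if and only if $A$ is a Golod ring and $B_n$ is a Golod $A$-module. In particular, this depends only on $n$ modulo $\rho$.
\end{cor}

\begin{proof}
Put $D = 1 + t - t\beta_A(t)$. By Theorem~\ref{t:main}\eqref{t:main_a}, the upper bound of Theorem~\ref{t:tate}\eqref{t:tate_b} for $P^{R_n}_\kk(t)$ equals
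$$\frac{(1+t)^{k+1}}{D - t^2\beta_{B_n}(t)} = \frac{(1+t)^{k+1}/D}{1 - t^2\beta_{B_n}(t)/D}.$$
This is the expression in Theorem~\ref{t:main}\eqref{t:main_b} with $P^A_\kk$ and $P^A_{B_n}$ replaced by their own upper bounds. For power series $f$ and $g$ with non-negative coefficients and $f(0) = 1$, increasing any coefficient of $f$ or $g$ increases some coefficient of $f/(1 - t^2g)$ and decreases none. So the bound for $R_n$ is attained exactly when both of the others are.
\end{proof}

\begin{cor}\label{c:tangentcone}
In the shifted case, suppose $n > w(w-k+1)$. Then $R_n$ and its tangent cone $\gr_\mm R_n$ have quasi-isomorphic Koszul complexes. They have the same Poincar\'e series and Bass numbers, and one is Golod if and only if the other is.
\end{cor}

\begin{proof}
The ring $A$ is standard graded by the first coordinate, and $x^{\lambda_n}$ has degree $d > 0$. The lowest-degree forms of the elements of $(1 - x^{\lambda_n})B_n$ therefore span $B_n$, and $\gr_\mm R_n = A/B_n$. Apply Propositions~\ref{p:quasiiso} and~\ref{p:resolution} with $B = B_n$ and $\eta = x^{-v_k}e_k$, for which $f = 1$. This gives Theorem~\ref{t:main}\eqref{t:main_a} and~\eqref{t:main_b} with $\gr_\mm R_n$ in place of $R_n$. The proofs of Corollaries~\ref{c:periodic} and~\ref{c:golod} give the rest.
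\end{proof}

\begin{cor}\label{c:finite}
The algebras $\kk[M]$, where $M$ ranges over the numerical monoids of a fixed width, have only finitely many Poincar\'e series, and their Koszul complexes lie in finitely many quasi-isomorphism classes.
\end{cor}

\begin{proof}
Dividing by the greatest common divisor of the generators does not increase the width. After doing so, the non-cyclic monoids in question lie in finitely many shifted families, and each family has finitely many members that are not deep. Now apply Theorem~\ref{t:main}.
\end{proof}

\begin{remark}\label{r:compare}
The results above relate to earlier work as follows.
\begin{enumerate}[(a)]
\item
Periodicity of the numbers $\beta_i(R_n)$ in shifted families is Vu's theorem \cite{vu}, and their agreement with those of the tangent cone is due to Herzog and Stamate \cite{herzogstamate}. Periodicity of minimal presentations in linear families, with period $\rho$, is proved in \cite{kerstetter}. Theorem~\ref{t:exact} is a module-theoretic form of the description of relations in these papers and in \cite{shifted}. What is new in Theorem~\ref{t:main} is the multiplicative structure and the infinite resolution.
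\item
Gomes, O'Neill, Sobieska and Torres D\'avila \cite{kunz} proved that the Poincar\'e series and the Golod property are constant on each face of the Kunz cone. Their theorem compares monoids with the same smallest generator, whereas here that generator tends to infinity.
\item
Bogart, Goodrick and Woods \cite{bgw} showed by logical methods that many invariants are eventually quasipolynomial in polynomial families. That approach treats one first-order definable invariant at a time. It supplies no period and threshold common to all the coefficients of a Poincar\'e series.
\item
The complex in Proposition~\ref{p:resolution} is Golod's construction in the relative form of Levin \cite{levin}, in whose terminology $A \to R_n$ is a Golod homomorphism. The device of producing cycles with zero products from a common factor of the relations goes back to Shamash \cite{shamash}. The relations here have no common factor in $A$, but $\eta_n$ takes its place after passing to $\kk[G]$.
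\end{enumerate}
\end{remark}

For the remainder of the paper we are in the shifted case, and we write $m_i = n + r_i$.

\begin{defn}\label{d:tame}
The \emph{distance} between two factorizations $z$ and $z'$ of the same element is $\max(|z|,|z'|) - \sum_j \min(z_j,z_j')$. Say that $z \in \NN^{k+1}$ \emph{absorbs} $m_i$ if $\sum_j z_jm_j - m_i \in M_n$. The \emph{tame degree} $\mathsf t(M_n)$ is the least $N$ such that, for each $i$, every $z$ absorbing $m_i$ is within distance $N$ of a factorization $z'$ of the same element with $z_i' > 0$. An \emph{$i$-bullet} is a coordinatewise minimal tuple absorbing $m_i$, and $\omega(M_n)$ is the largest length of an $i$-bullet for any $i$.
\end{defn}

The formula for the tame degree is phrased in terms of the Ap\'ery sets $\Ap(S;m) = \{\alpha \in S : \alpha - m \notin S\}$, which are finite and are empty for $m = 0$. These sets also govern the Ap\'ery set of $M_n$ \cite{apery}.

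\begin{defn}\label{d:theta}
Call $(i,\alpha,\beta)$ \emph{admissible} if
$$\alpha \in \Ap(S;w), \qquad \beta \in \Ap(S';b_i), \qquad \beta \in \<b_j : \alpha - a_j \notin S\>.$$
Let $\theta(n)$ be the largest value of $a_i + \alpha + \beta$ congruent to $-n$ modulo $w$, taken over all admissible triples. Define $\theta'(n)$ in the same way after exchanging $S$ with $S'$ and each $a_j$ with $b_j$.
\end{defn}

The triples $(0,\alpha,0)$ represent every residue class, so $\theta$ is well defined, and similarly so is $\theta'$. Both depend only on $n$ modulo $w$.

\begin{thm}\label{t:tame}
If $n > w^2$, then
$$\mathsf t(M_n) = d + \frac{n + \max\{\theta(n),\theta'(n)\}}{w} \quad \text{and} \quad \omega(M_n) = \frac{n + \max\{\theta(n),\, r_k + \theta'(n)\}}{w}.$$
In particular, $\mathsf t(M_{n+r_k}) = \mathsf t(M_n) + d$ and $\omega(M_{n+r_k}) = \omega(M_n) + d$ for $n > r_k^2$.
\end{thm}

\begin{proof}
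We first make the standard reduction to bullets (compare \cite{catenarytame}). Call an $i$-bullet $z$ \emph{proper} if $z_i = 0$. The only other $i$-bullet is the $i$-th unit vector. Let $z$ be proper, and let $z'$ be a factorization of the same element with $z_i' > 0$. Minimality of $z$ forces $z$ and $z'$ to have disjoint supports, so their distance is $\max(|z|,|z'|)$. Let $\delta(z)$ be the least such distance. Every tuple absorbing $m_i$ dominates an $i$-bullet, and distances are invariant under translation. Hence $\mathsf t(M_n)$ is the largest value of $\delta$ on a proper bullet.

Fix $i$ and $z \in \NN^{k+1}$. Put $s = \sum_j z_jv_j - v_i$, and abbreviate $a(z) = \sum_j z_ja_j$ and $b(z) = \sum_j z_jb_j$. The factorizations of $\pi_n(s)$ are those of the elements $s + j\lambda_n$ that lie in $T$, and these have length $|z| - 1 + jd$. If $s + j\lambda_n \in T$ for some $j \ge 1$, then $a(s) - n \in S$, since $n \in S$. Conversely, if $a(s) - n \in S$, then $s + \lambda_n \in T$ by~\eqref{eq:large}, since $b(s) \ge -w$. Negative $j$ are treated in the same way. Thus $z$ absorbs $m_i$ if and only if at least one of the following holds:
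$$(0)\;\; s \in T, \qquad (+)\;\; a(s) - n \in S, \qquad (-)\;\; b(s) - n - r_k \in S'.$$

Suppose the $i$-bullet $z$ satisfies $(0)$. Then $\sum_j z_jv_j = \sum_j z_j'v_j$ for some $z'$ with $z_i' > 0$. By Theorem~\ref{t:sumset}\eqref{t:sumset_c}, some $y \le z$ with $|y| \le w$ satisfies $(0)$, and $y = z$ by minimality. So $|z| \le w$, and $\delta(z) = |z|$ if $z$ is proper.

Next suppose $z$ satisfies $(+)$. By~\eqref{eq:large}, it satisfies $(0)$ if and only if $b(s) \in S'$. Put $\alpha = a(z) - a_i - n$ and $\beta = b(z)$. If $\beta - b_i \notin S'$, then every $y \le z$ has $b(y) - b_i \notin S'$ and so fails both $(0)$ and $(-)$. Therefore the $i$-bullets that satisfy $(+)$ but not $(0)$ are precisely the tuples $z$ with
\begin{equation}\label{eq:bullet}
\alpha \in S, \qquad \alpha - a_j \notin S \text{ whenever } z_j > 0, \qquad \beta \in \Ap(S';b_i).
\end{equation}
Each of them has length
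\begin{equation}\label{eq:length}
|z| = \frac{a(z) + b(z)}{w} = \frac{n + a_i + \alpha + \beta}{w} > w.
\end{equation}
Any expression of an element of $\Ap(S';b_i)$ as a sum of positive elements of $S'$ has fewer than $b_i$ terms, as otherwise a nonempty subsum would be a multiple of $b_i$. Hence $z_0 + \cdots + z_{k-1} < w$, and so $z_k > 0$. It now follows from~\eqref{eq:bullet} that $(i,\alpha,\beta)$ is admissible.

Conversely, let $(i,\alpha,\beta)$ be admissible with $w \mid n + a_i + \alpha + \beta$. Write $\beta = \sum_{j < k} z_jb_j$ using only indices $j$ with $\alpha - a_j \notin S$. This sum has fewer than $w$ terms, so we can choose $z_k > 0$ to make $|z| = (n + a_i + \alpha + \beta)/w$. Then $a(z) = n + a_i + \alpha$, and $z$ satisfies~\eqref{eq:bullet}. By~\eqref{eq:length}, the longest bullet satisfying $(+)$ but not $(0)$ thus has length $(n + \theta(n))/w$. For any bullet of this kind, $s + j\lambda_n$ lies in $T$ for $j = 1$ and for no $j \le 0$, so $\delta(z) = |z| + d$.

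Exchanging $a$ with $b$ and $n$ with $n + r_k$ shows that the longest bullet satisfying $(-)$ but not $(0)$ has length
$$\frac{n + r_k + \theta'(n)}{w} = d + \frac{n + \theta'(n)}{w}.$$
For bullets of this kind $s - \lambda_n \in T$, so $\delta(z) = |z|$. Both of these maximal lengths exceed $w$, so the bullets satisfying $(0)$ affect neither $\mathsf t(M_n)$ nor $\omega(M_n)$. The two formulas follow.
\end{proof}

\begin{example}\label{e:tame}
Return to Example~\ref{e:mcnugget}, where $S = \<6,9,20\>$ and $S' = \<11,14,20\>$, and let $n = 401$. The integer $77$ lies in $S'$, while $77 - 20$ and $77 - 14$ do not. Also, $42 = 7 \cdot 6$ lies in $\Ap(S;20)$. So the triple $(3,77,42)$ contributes the value $119$ to $\theta'(401)$. The corresponding bullet is the factorization $(20,7,0,0)$ of $10869$, which has length $27$. This accounts for the element of tame degree $27$ found in \cite[Example~5.13]{shifted}.
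\end{example}

The method of this paper relies on $M_n$ being the quotient of a fixed monoid of rank two by a single vector, and it does not extend to generators of higher degree in $n$. In such families the Betti numbers can be unbounded \cite{bgw}, in which case Theorem~\ref{t:main}\eqref{t:main_c} fails. We do not know whether this is the only obstruction.

\begin{prob}\label{pr:polynomial}
Suppose the generators of $M_n$ are polynomials in $n$ and the Betti numbers of $\kk[M_n]$ are bounded. Determine whether the Poincar\'e series of $\kk[M_n]$ is eventually periodic in $n$.
\end{prob}

\end{document}
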